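\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,titlesec}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\titleformat{\section}[hang]{\normalfont\Large\bfseries}{\thesection\ --}{.5em}{}
\titleformat{\subsection}[hang]{\normalfont\large\bfseries}{\thesubsection\ --}{.5em}{}
\newtheoremstyle{sta}{}{}{\itshape}{}{\bfseries}{.}{.5em}{(#2) #1}
\newtheoremstyle{par}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{(#2) #3}
\theoremstyle{sta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
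\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KC}{\mathcal{KC}_g^k}
\newcommand{\Sg}{\mathcal{S}_g^{\frac1k,g_1}}
\newcommand{\Tg}{\mathcal{T}_g^{\frac1k,g_1}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf $K3$ curves among $k$-spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth curve in $|kL|$, where $(S,L)$ is a primitively polarised $K3$
surface of genus $g_1$, carries a $k$-th root of its canonical bundle with
$g_1+1$ sections. First we prove that for all $k\geq2$ and $g_1\geq2$ these
curves fill up an irreducible component of the locus of curves with such a
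root. Ciliberto and Dedieu had proved this for complete intersections. Next
we prove a converse for $k\geq3$ and $g_1\geq3$: this component is
characterised by the Brill--Noether theory of its general member. We also
prove the conjecture of Ciliberto and Dedieu on curves in Mukai varieties.
\end{abstract}

\section{Introduction}

This article is about the image of the forgetful map $c_g^k:\KC\to\M_g$. We
work over $\CC$, fix integers $k\geq2$ and $g_1\geq2$, set
$g=1+k^2(g_1-1)$, and use the notation of \cite{CD}:
\begin{itemize}
\item[---] $\KC$ parametrises pairs $(S,C)$, where $S$ is a $K3$ surface and
$C\in|kL|$ is a smooth curve, with $L$ primitive, ample, and of square
$2g_1-2$;
\item[---] $\Sg$ parametrises pairs $(C,\theta)$, where $C$ is a smooth curve
of genus $g$, $k\theta=K_C$, and $h^0(\theta)\geq g_1+1$; it has its
determinantal scheme structure;
\item[---] $\Tg$ is the image of the finite map $\Sg\to\M_g$;
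\item[---] $s_g^k:\KC\to\Sg$ sends $(S,C)$ to $(C,L|_C)$.
\end{itemize}
The general fibre of $c_g^k$ is known \cite{CLM98,CDS,CD}, and in most cases
a surface of Picard number one can be reconstructed from the curve
\cite{CLW}. Less is known about the image. Ciliberto and Dedieu prove that
$s_g^k$ dominates a component of $\Sg$ if $3\leq g_1\leq5$, or if $g_1=2$ and
$k\leq3$ \cite[(5.1), (5.3)]{CD}. They single out $k=2$, $g_1=6,7,8$ among
the open cases \cite[(1.6)]{CD}. We settle all cases in
Section~\ref{S:comp}.

\begin{theorem}\label{t:comp}
For all $k\geq2$ and $g_1\geq2$, the closure of $\im(c_g^k)$ is an
irreducible component of $\Tg$, and the closure of $\im(s_g^k)$ is a
generically reduced irreducible component of $\Sg$.
\end{theorem}

We call the latter the \emph{$K3$ component}. For $k=2$, the fibre dimensions
in \cite[(1.6), (3.7)]{CD} show that it has the expected dimension
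$3g-3-\binom{g_1+1}2$ if $g_1\leq8$, and exceeds it by exactly
$\binom{g_1-7}2$ if $g_1\geq9$.

\begin{para}[Spin curves of maximal Clifford index {\normalfont(Section~\ref{S:conv})}]
In general $\Sg$ has other components, and Ciliberto and Dedieu suggest
telling components apart by Brill--Noether theory \cite[(5.2)]{CD}. For every
$(C,\theta)\in\Sg$ one has
\[
\Cliff(C)\leq\Cliff(\theta)\leq c_0:=(k-1)(2g_1-2)-2 .
\]
Our main result produces a surface from the equality $\Cliff(C)=c_0$.
\end{para}

\begin{theorem}\label{t:conv}
Let $k\geq3$ and $g_1\geq3$. Let $(C,\theta)\in\Sg$ be such that
$\Cliff(C)=c_0$ and $\theta$ is very ample. If $k\leq4$, assume moreover that
\begin{itemize}
\item[$(\star)$] $C\subset\PP^{g_1}$ has no $(2m+2)$-secant $m$-plane with
$m\leq g_1-3$.
\end{itemize}
Then $C$ is cut out by a hypersurface of degree $k$ on a normal
arithmetically Gorenstein surface $X\subset\PP^{g_1}$, which is a flat limit
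of primitively polarised $K3$ surfaces of genus $g_1$. The pair $(C,\theta)$
lies in the $K3$ component.
\end{theorem}

Very ampleness and $(\star)$ both hold if $C$ has no $g^m_{c_0+2m}$ with
$1<m<g_1$. This is the case for all smooth curves in $|kL|$ when
$\Pic(S)=\ZZ L$, by Lemma~\ref{l:unique}. Hence:

\begin{corollary}
For $k\geq3$ and $g_1\geq3$, the $K3$ component is the unique irreducible
component of $\Sg$ whose general curve has Clifford index $c_0$ and no
$g^m_{c_0+2m}$ with $1<m<g_1$.
\end{corollary}

The closest earlier results concern $g_1=3,4$ and $k\leq3$
\cite[(5.10), (5.12), (5.17), (5.20)]{CD}. They need weaker hypotheses, and
are obtained by classifying the surfaces of low degree that may contain $C$.
Here we find a $(2g_1-2)$-secant space of codimension two, and show that the
divisor it cuts out on $C$ is a linear section of a surface. We do not know
whether Theorem~\ref{t:conv} holds for $k=2$, nor whether $(\star)$ is needed
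for $k=3,4$.

\begin{para}[Mukai models {\normalfont(Section~\ref{S:mukai})}]
For $7\leq g_1\leq10$, let $M\subset\PP(U)$ be the Mukai variety of genus
$g_1$, homogeneous under
$G=\mathrm{Spin}_{10},\mathrm{SL}_6,\mathrm{Sp}_6,G_2$ respectively. Let
$V_5\subset\PP^6$ be the quintic Del Pezzo threefold. The following is
Conjecture (4.3) of \cite{CD}, where it is proved for $k=1$ and, up to a
finite ambiguity, for general curves in $M$.
\end{para}

\begin{theorem}\label{t:mukai}
Every projective isomorphism between two smooth complete intersection curves
of type $(1,\ldots,1,k)$ in $M$, $k\geq1$, is induced by an element of $G$.
Every projective isomorphism between two smooth complete intersection curves
of type $(2,k)$ in $V_5$, $k\geq2$, is induced by an element of $\Aut(V_5)$.
\end{theorem}

\section{Preliminaries}

\begin{para}[Notation]
For a projective scheme $Y$ we denote by $N_Y$ its normal sheaf and by
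$I_2(Y)$ its space of quadrics, both in the span of $Y$. Property $N_2$ means
that $Y$ is projectively normal and its ideal is generated by quadrics with
linear syzygies.
\end{para}

\begin{lemma}\label{l:unique}
Let $(S,C)\in\KC$ with $\Pic(S)=\ZZ L$. If $(g_1,k)=(2,3)$, assume $C$ general
in $|3L|$. Then $\Cliff(C)=c_0$, and $L|_C$ is the only line bundle of
Clifford index $c_0$ with $h^0\geq3$ and degree at most $L\cdot C$.
\end{lemma}

\begin{proof}
By \cite[(2.2)]{CD} we have $\Cliff(C)=c_0<\lfloor\frac{g-1}2\rfloor$, so the
series in question have negative Brill--Noether number. If $g_1=2$ and
$k\leq3$, then $C$ is hyperelliptic of genus $5$ or a smooth plane sextic,
and the assertion is classical. Otherwise $c_0\geq2$, and $S$ contains no
elliptic curve and no genus $2$ curve $B$ with $B\cdot C=6$. Under these
conditions Lelli-Chiesa \cite[Thm.~1.1]{LC} proves that a line bundle
computing $\Cliff(C)$, with $h^0\geq3$, degree at most $g-1$ and negative
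Brill--Noether number, is the restriction of a line bundle on $S$.
\end{proof}

\begin{para}[Curve sections of Mukai varieties]\label{p:mukai}
For $g_1=7,8,9,10$ one has $\dim U=16,15,14,14$, and every automorphism of
$M$ comes from $G$ \cite{Dem}. Let $D$ be any smooth curve linear section of
$M$. Then $\Cliff(D)>2$ \cite[(4.12)]{CD}, so $D$ has property $N_2$ and
$H^0(N_D(-j))=0$ for $j\geq2$, see \cite[Lemma~3.6]{CDS}. Moreover $M$ is the
universal extension of $D$ \cite[(4.11)]{CD}. This means that the map
\[
\delta:U\to H^0(N_D(-1)),\qquad
\delta(u)(Q)=\partial_uQ|_D\quad\text{for } Q\in I_2(M)\cong I_2(D),
\]
is bijective.
\end{para}

\begin{para}[The square of the ideal of a canonical curve]\label{p:abs}
If $D$ is a canonical curve of genus at least $11$ with $\Cliff(D)>2$, then
$H^1(\cI_D^2(j))=0$ for all $j\geq3$. This is the theorem of
Arbarello--Bruno--Sernesi \cite[Thm.~3]{ABS}.
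\end{para}

\section{The $K3$ component}\label{S:comp}

Consider the Gaussian map
\[
\mu:H^0(L)\otimes H^0((k-1)L)\to H^0(\Omega_S^1(kL)),\qquad
x\otimes u\mapsto(k-1)\,u\,dx-x\,du .
\]

\begin{proposition}\label{p:tangent}
If $\mu$ is surjective, then for every smooth $C\in|kL|$ the map $s_g^k$ is
smooth at $(S,C)$, and $\Sg$ is smooth at $(C,L|_C)$.
\end{proposition}

\begin{proof}
The stack $\KC$ is smooth, with tangent space $H^1(T_S(-\log C))$
\cite{Bea}. So it suffices to prove that $ds_g^k$ is surjective. By the
sequence $0\to T_S(-C)\to T_S(-\log C)\to T_C\to0$ and Serre duality, the
image of $dc_g^k$ is the annihilator in $H^1(T_C)$ of the image of
$H^0(\Omega^1_S(kL))\to H^0(2K_C)$.

We now compute the tangent space to $\Sg$, as Nagaraj \cite{Nag} did for
$k=2$. Set $\theta=L|_C$, so that $H^0(\theta)=H^0(L)$. On the first order
deformation of $C$ given by a cocycle $\xi$, the root $\theta$ lifts
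uniquely, and is glued by the Lie derivative
$\mathcal L_\xi x=\xi x'+\frac1k\xi'x$. If $\xi$ is tangent to $\Sg$, then
$\mathcal L_\xi x=0$ in $H^1(\theta)$ for all $x\in H^0(L)$. For
$u\in H^0((k-1)L)$ we have
\[
k\,u\,\mathcal L_\xi x=\xi\cdot\mu(x\otimes u)|_C+d(\xi xu),
\]
and the last term vanishes in $H^1(K_C)$. Hence $\xi$ annihilates the image
of $\mu$.
\end{proof}

\begin{proposition}\label{p:gauss}
The map $\mu$ is surjective for all $k\geq2$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $g_1=2$ and $S$ is a double plane branched along a smooth
sextic;
\item[\rm(b)] $3\leq g_1\leq6$ and $S$ is a complete intersection in
$\PP^{g_1}$ or a quadric section of $V_5$;
\item[\rm(c)] $7\leq g_1\leq10$ and $S$ is a linear section of $M$;
\item[\rm(d)] $g_1\geq11$, $L$ is very ample, and its smooth members have
Clifford index $>2$.
\end{itemize}
\end{proposition}

For $k=2$ and general $S$ of genus $g_1\geq17$ this is in \cite{CLM96}.

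\begin{proof}
On tensors $\sum x_i\otimes u_i$ with $\sum x_iu_i=0$, the map $\mu$ takes
the value $k\sum u_i\,dx_i$. So $\im(\mu)$ contains the image of
$H^0(\Omega^1_{\PP^{g_1}}(k)\otimes\cO_S)$.

(a) Write $S$ as $w^2=f$, with branch curve $\Gamma$. Then
\[
H^0(\Omega^1_S(k))=H^0(\Omega^1_{\PP^2}(k))\oplus
w\,H^0(\Omega^1_{\PP^2}(\log\Gamma)(k-3)).
\]
By the above, $\im(\mu)$ contains all forms with zero residue along $\Gamma$.
For $k\leq3$ the second summand vanishes. For $k\geq4$ and $q$ of degree
$k-4$, the form $\mu(x\otimes wq)/w$ has residue $-xq/2$. These residues span
$H^0(\cO_\Gamma(k-3))$.

In the other cases $S$ is embedded. By the conormal sequence it suffices to
prove that $H^1(N_S^\vee(k))=0$, or dually that $H^1(N_S(-k))=0$.

(b) If $S$ is a complete intersection, $N_S$ is a sum of bundles $\cO_S(j)$.
For $g_1=6$ it is an extension of the restricted normal bundle
$\wedge^2\mathcal Q(1)$ of $\GG(2,5)$ by $\cO_S(2)$. No twist of
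$\wedge^2\mathcal Q$ has intermediate cohomology, by Bott's theorem, and this
persists on the complete intersection $S\subset\GG(2,5)$.

(c) For a smooth hyperplane section $D=\{x=0\}$ consider
\[
0\to N_S(-j-1)\xrightarrow{\ x\ }N_S(-j)\to N_D(-j)\to0 .
\]
By (\ref{p:mukai}) we get $H^0(N_S(-j))=0$ for $j\geq2$. As $\delta$ factors
through $H^0(N_S(-1))$, we also get $U\cong H^0(N_S(-1))\cong H^0(N_D(-1))$.
Therefore $x:H^1(N_S(-j-1))\to H^1(N_S(-j))$ is injective for all $j\geq1$.

Now $h^2(N_S(-1))=h^0(N_S^\vee(1))=0$, and Riemann--Roch gives
$\chi(N_S(-1))=23-g_1$. So $h^1(N_S(-1))=0$ if $g_1\leq9$, and we are done.
If $g_1=10$, then $h^1(N_S(-1))=1$. A non-zero class in $H^1(N_S(-2))$ would
be killed by a hyperplane of linear forms $x$, all defining singular
sections. This is impossible, since the dual variety of $S$ is irreducible
and is not a hyperplane.

(d) Let $D$ be a smooth hyperplane section and $j\geq3$. By (\ref{p:abs}) the
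composition $H^0(\cI_S(j))\to H^0(\cI_D(j))\to H^0(N_D^\vee(j))$ is
surjective. It factors through $H^0(N_S^\vee(j))$, so $H^1(N_S^\vee(j-1))$
injects into $H^1(N_S^\vee(j))$. The latter group vanishes for $j\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
The stack $\KC$ is irreducible. Its very general member $(S,C)$ satisfies the
hypotheses of Lemma~\ref{l:unique} and of Proposition~\ref{p:gauss} (for
Mukai's models see \cite[(4.1), (4.2)]{CD}). By Proposition~\ref{p:tangent},
$\im(s_g^k)$ contains a smooth neighbourhood of $(C,L|_C)$ in $\Sg$. By
Lemma~\ref{l:unique} this is the only point of $\Sg$ over $[C]$. Since
$\Sg\to\Tg$ is finite, $\im(c_g^k)$ contains a neighbourhood of $[C]$ in
$\Tg$.
\end{proof}

\section{Complete intersections in Mukai varieties}\label{S:mukai}

\begin{lemma}\label{l:syz}
Let $Y$ be arithmetically Cohen--Macaulay of codimension at least $2$ in its
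span, with ideal generated by quadrics with linear syzygies. Let $C$ be $Y$
itself, or a curve cut out on $Y$ by a regular sequence of forms of degrees
$\geq2$. Then $I_2(Y)$ is the smallest subspace of $I_2(C)$ in which all
linear syzygies of $I_2(C)$ can be written.
\end{lemma}

\begin{proof}
The additional quadrics form a regular sequence on the coordinate ring of
$Y$, so they occur in no linear syzygy. Conversely, let $P$ be the polynomial
ring. A linear form on $I_2(Y)$ that kills all linear syzygies defines a
homomorphism $I_Y\to P(-2)$. This is zero because $Y$ has codimension at
least $2$.
\end{proof}

\begin{proposition}\label{p:extend}
Let $Y=M\cap\PP(E)$ and $Y'=M\cap\PP(E')$ be smooth curves, or surfaces with
isolated singularities. Every linear isomorphism $\phi:E\to E'$ taking $Y$ to
$Y'$ extends to a linear automorphism of $U$ preserving $M$.
\end{proposition}

\begin{proof}
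For curves we follow the uniqueness argument of \cite[\S4]{CDS}. The map
$\phi$ identifies $H^0(N_Y(-1))$ with $H^0(N_{Y'}(-1))$, so by
(\ref{p:mukai}) it extends to some $\gamma\in\mathrm{GL}(U)$. The extensions
$M$ and $\gamma^{-1}M$ of $Y$ have the same map $\delta$. In coordinates
$(x,t)$ with $E=\{t=0\}$, their vectors of equations are therefore
\[
q(x)+\ell(x,t)+a(t)\quad\text{and}\quad q(x)+\ell(x,t)+a'(t),
\]
with $\ell$ bilinear. A linear syzygy $\rho(x)$ of $q$ lifts to both as
$\rho(x)+\rho_1(t)$, where $\rho_1$ is determined by
$\rho\cdot\ell+\rho_1\cdot q=0$. Hence $\rho\cdot(a-a')=0$ for all $\rho$,
and $a=a'$ by Lemma~\ref{l:syz}.

For surfaces, let $E_0\subset E$ be the hyperplane spanned by a smooth
section $D$. By the first case we may assume that $\phi$ is the identity on
$E_0$. For $Q\in I_2(M)$, the quadric $Q\circ\phi-Q|_E$ vanishes on $Y$ and
on $E_0$, hence is zero. So $\delta(\phi(e)-e)=0$ for all $e\in E$, and
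$\phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mukai}]
For $k=1$ apply Proposition~\ref{p:extend}. For $k\geq2$, the surface
$Y=M\cap\langle C\rangle$ is smooth along the ample divisor $C$. So it has
isolated singularities, and it has the Betti numbers of its smooth hyperplane
sections. By Lemma~\ref{l:syz}, a projective isomorphism $C\to C'$ takes $Y$
to $M\cap\langle C'\rangle$, and Proposition~\ref{p:extend} applies again.
For curves in $V_5$, Lemma~\ref{l:syz} with $Y=V_5$ shows that the
isomorphism preserves $V_5$.
\end{proof}

\begin{para}[Remark]
If $k\geq2$ and $Y$ is a $K3$ surface of Picard number one, every abstract
isomorphism $C\to C'$ is projective, by Lemma~\ref{l:unique}. This answers
the question left open at the end of \cite[\S4.3]{CD}.
\end{para}

\section{Spin curves of maximal Clifford index}\label{S:conv}

\begin{para}[Notation]
In this section $(C,\theta)$ is as in Theorem~\ref{t:conv}. Set $r=g_1-1\geq2$
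and $n=r-1$. Then $\deg\theta=2rk$, and $V=H^0(\theta)$ has dimension exactly
$r+2$ because $\Cliff(\theta)\geq c_0$. Let $P=\Sym V$, $I_2=I_2(C)$, and
$R=\bigoplus_jH^0(j\theta)$. The ring $R$ is Gorenstein of dimension $2$,
with $\omega_R=R(k)$. We write $V^j$ for the image of $P_j$ in $R_j$, and
$V_w\subset V$ for the linear forms vanishing at a point $w$. A
\emph{pencil} is a two-dimensional subspace of $V$. For an effective divisor
$D$, we identify each $H^0(j\theta|_D)$ with the algebra $\cO_D$ by means of
an element of $V$ vanishing nowhere on $D$.
\end{para}

Most of the work is in the following statement.

\begin{proposition}\label{p:surface}
There is an arithmetically Gorenstein surface $X\subset\PP^{r+1}$ of degree
$2r$ with $\omega_X\cong\cO_X$, such that the ideal of $C$ is generated by
that of $X$ and one form $F$ of degree $k$.
\end{proposition}

\subsection{Secant spaces}

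\begin{lemma}\label{l:rank}
No non-zero element of $I_2$ has rank $\leq4$. Consequently
$\dim(V'\cdot V')\geq4\dim V'-6$ for every subspace $V'\subset V$ of
dimension at least $3$.
\end{lemma}

\begin{proof}
The rulings of such a quadric would give a moving divisor on $C$ of degree at
most $rk$, and $rk-2<c_0$. So $\Sym^2V'\to R_2$ is finite on the cone of
quadrics of rank $\leq4$, which has dimension $4\dim V'-6$.
\end{proof}

\begin{lemma}\label{l:cubics}
Let $D$ be an effective divisor with $h^0(\theta-D)\geq2$. Then
$\deg D\leq2r$, and $V^j\to\cO_D$ is surjective for $j\geq3$. If $(\star)$
holds and $\deg D<2r$, it is surjective for $j=2$ as well.
\end{lemma}

\begin{proof}
Let $e\leq r$ be the dimension of the image $\bar V$ of $V$ in $\cO_D$. The
inequality $\Cliff(\theta-D)\geq c_0$ reads $\deg D\leq2e$.

Suppose that surjectivity fails for $j=2$ or $3$, and replace $D$ by a
minimal subdivisor for which it fails. Let $\phi\neq0$ be a linear form on
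$\cO_D$ vanishing on $\bar V^j$. By minimality $\phi$ kills no non-zero
ideal, so the pairing $\phi(ab)$ is non-degenerate. If $j=3$, we get
$\dim\bar V^2\leq\deg D-e\leq e$. Since $1\in\bar V$, the space $\bar V$ is
then a subalgebra. It generates $\cO_D$ because $\theta$ is very ample, a
contradiction. If $j=2$, then $\bar V$ is isotropic, so $\deg D=2e$. By
$(\star)$ this forces $e=r$.
\end{proof}

As in \cite{ELMS,CM}, we now combine the Clifford index with Castelnuovo's
count of secant spaces.

\begin{lemma}\label{l:secant}
There is a pencil $W\subset V$ whose base divisor $Z$ has degree $2r$.
\end{lemma}

\begin{proof}
The divisors of degree $2r$ imposing at most $r$ conditions on $V$ form a
determinantal locus of expected dimension $0$ in the symmetric product of
$C$. Its virtual degree depends only on $g$, $\deg\theta$ and $r$
\cite[Ch.~VIII, \S4]{ACGH}. So it suffices to find one curve with these
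invariants for which the locus is finite and non-empty.

Let $S$ be a $K3$ surface of genus $g_1$ with $\Pic(S)=\ZZ L$. Each pencil
$W'=\langle x,y\rangle\subset H^0(L)$ has a base scheme $Z'$ of length $2r$.
As $k\geq3$, the subspace $H^0(\cI_{Z'}(kL))=W'\cdot H^0((k-1)L)$ of
$H^0(kL)$ has codimension $2r$, which is the dimension of the Grassmannian of
pencils. We must show that the variety of pairs $(W',F)$ with $F$ in this
subspace dominates $H^0(kL)$.

For general $W'$, the scheme $Z'$ consists of points in linearly general
position in $\PP^{r-1}$. Split it into two bases. Since $k-1\geq2$, there are
$u,v\in H^0((k-1)L)$ whose zeros in $Z'$ are exactly the first and the second
basis respectively. The image of the differential at $(W',xu+yv)$ contains
$W'\cdot H^0((k-1)L)+H^0(L)u+H^0(L)v=H^0(kL)$.
\end{proof}

We fix such a pencil $W=\langle x,y\rangle$. Let $a_j$ be the Hilbert
function of the quotient of $R$ by a base-point-free pencil.

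\begin{lemma}\label{l:hilbert}
One has $(a_0,\ldots,a_{k+2})=(1,r,2r-1,2r,\ldots,2r,2r-1,r,1)$. The space
$R_2$ equals $V^2$ and has dimension $4r+2$. For $3\leq j\leq k-1$,
restriction gives $(R/WR)_j\cong\cO_Z$.
\end{lemma}

\begin{proof}
Let $H$ be the first Koszul homology module of $x,y$ on $R$. By the
base-point-free pencil trick and Serre duality,
\begin{equation}\label{e:koszul}
\begin{gathered}
H_j=H^0((j-2)\theta+Z)/R_{j-2}\cong\coker(R_{k+2-j}\to\cO_Z)^\vee,\\
\dim(R/WR)_j=a_j+\dim H_j .
\end{gathered}
\end{equation}
For $3\leq j\leq k-1$, Lemma~\ref{l:cubics} shows that $H_j=0$ and that
$(R/WR)_j\to\cO_Z$ is surjective. So $a_j\geq2r$. By Lemma~\ref{l:rank} we
have $\dim R_2\geq\dim V^2\geq4r+2$, so $a_2\geq2r-1$. Since $a_j=a_{k+2-j}$,
\[
2rk=\textstyle\sum_ja_j\geq2(1+r+2r-1)+2r(k-3)=2rk .
\]
Hence all these inequalities are equalities.
\end{proof}

\subsection{The case $k\geq5$}

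The next proof adapts the extension argument of Green--Lazarsfeld \cite{GL}.

\begin{lemma}\label{l:normal}
One has $R_k=V\cdot R_{k-1}$.
\end{lemma}

\begin{proof}
Let $\xi\in H^1(\cO_C)=R_k^\vee$ vanish on $V\cdot R_{k-1}$. It defines an
extension $0\to\theta\to\mathcal E\to\theta\to0$ in which all sections lift.
Choose a linear lifting $v\mapsto\tilde v$.

By Lemma~\ref{l:rank}, the spaces $R_2/W'V$ form a globally generated vector
bundle $\mathcal A$ of rank $2r-1$ on the $2r$-dimensional Grassmannian of
pencils $W'$. The map $u\wedge v\mapsto\tilde u\wedge\tilde v\in R_2$ defines
a section of $\mathcal A(1)$. This bundle is ample, so the section vanishes
at some $W'=\langle u,v\rangle$.

After changing the lifts of $u$ and $v$ we get $\tilde u\wedge\tilde v=0$.
The extension then splits over $\theta(-D)$, where $D$ is the base divisor of
$W'$. So $\xi$ vanishes on $H^0(K_C-D)$. By Lemma~\ref{l:cubics} we have
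$R_k=V^k+H^0(K_C-D)$, hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:surface} for $k\geq5$]
Choose $\ell\in V$ vanishing nowhere on $Z$, and set $\Sigma=\CC[x,y,\ell]$.

\smallskip\noindent\emph{A symmetric resolution} (compare \cite{Cat}).
The $\Sigma$-module $R$ has a minimal free resolution
\[
0\to E^\vee(-k-3)\xrightarrow{\ \Psi\ }E\to R\to0
\]
with $\Psi$ symmetric, and multiplication by $v\in V$ lifts to an
endomorphism $T_v$ of $E$, linear in $v$, with $T_v\Psi=\Psi T_v^t$. Indeed,
write $\Sigma=\Sigma_0[z]$, with $\Sigma_0$ generated by a base-point-free
pencil. The free $\Sigma_0$-module $R$ has a perfect symmetric pairing with
values in $\Sigma_0(-k-2)$. Let $\Gamma$ be its matrix. The matrices $N_v$ of
multiplication commute and are self-adjoint. So $(z-N_z)\Gamma^{-1}$ is a
symmetric presentation of $R$, and its product with each $N_v$ is symmetric.
Split off its invertible part by a congruence, and let $T_v$ be the remaining
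diagonal block of $N_v$. For $v\in\Sigma_1$ we take $T_v=v$ instead.

Let $b_j=\dim(R/(x,y,\ell))_j$ be the number of generators of $E$ of degree
$j$. Comparing Hilbert series gives $b_j-b_{k+3-j}=a_j-a_{j-1}$.
Multiplication by $\ell$ is injective on $V/W\subset\cO_Z$, so $b_0=1$ and
$b_1=b_2=n$. Lemma~\ref{l:hilbert} gives $b_j=0$ for $4\leq j\leq k-1$, and
then $b_k=0$ by Lemma~\ref{l:normal}. Hence $(b_j)=(1,n,n,1,0,\ldots)$.

\smallskip\noindent\emph{The operators $T_v$ commute.}
A commutator $[T_u,T_v]$ induces zero on $R$, so it equals $\Psi\Theta$ for
some matrix $\Theta$. The matrix $[T_u,T_v]\Psi=\Psi\Theta\Psi$ is
skew-symmetric, hence so is $\Theta$. Its entry at two generators of degrees
$i$ and $j$ has degree $i+j-k-1$. As $k\geq5$, only the diagonal entry at the
generator of degree $3$ can be non-zero. So $\Theta=0$.

Thus $E$ is a $P$-module. It is cyclic, since $R_j=V^j$ for $j\leq3$ by
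Lemmas~\ref{l:cubics} and~\ref{l:hilbert}. So $E$ is the coordinate ring $A$
of an arithmetically Cohen--Macaulay surface $X\supset C$ of degree $2r$. The
identity $T_v\Psi=\Psi T_v^t$ says that $J=\ker(A\to R)$ is isomorphic to
$\omega_A(-k)$.

\smallskip\noindent\emph{The surface $X$ is integral.}
At a point $w\in C$, divide $\cO_{X,w}$ by a non-zero-divisor inducing a
uniformiser on $C$. We get a one-dimensional Cohen--Macaulay local ring
$\bar\cO$ whose maximal ideal $\bar\fm$ is a canonical module. Then
$\mathrm{End}(\bar\fm)=\bar\cO$, so $\bar\cO$ is regular. Therefore $X$ is
smooth along $C$.

The scheme $X\cap\{x=y=0\}$ has length $2r$ and contains $Z$, so it equals
$Z$. Every irreducible component of $X$ thus meets $C$. It follows that $X$
is irreducible and generically reduced, hence integral.

Finally, a non-zero $F\in J_k$ generates a submodule of $J$ isomorphic to
$A(-k)$. It has the same Hilbert series as $J$, because $b_j=b_{3-j}$. So
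$J=FA$ and $\omega_A\cong A$.
\end{proof}

\subsection{The cases $k=3,4$}

Here we assume $(\star)$, and construct $X$ by lifting the syzygies of $Z$.
We use Ehbauer's projection of syzygies \cite{Ehb} in the following form. We
denote by $\iota_w$ the contraction with a vector representing the point $w$.

\begin{lemma}\label{l:project}
Let $p\geq2$, and let $V'\subset V$ have dimension at most $p+4$. Then
$\wedge^{p-1}V'\otimes(I_2\cap\Sym^2V')$ contains no non-zero Koszul cycle.
\end{lemma}

\begin{proof}
For $p=2$, a cycle is a relation $\sum_{i=1}^mx_iq_i=0$ with the $x_i$
independent and the $q_i$ independent. By Lemma~\ref{l:rank} we have
$m\leq3$. Then $q_1$ lies in the ideal of two linear forms, so it has rank
$\leq4$, which is impossible.

For $p>2$, view a cycle as a symmetric bilinear map $\gamma$ with values in
$\wedge^{p-1}V'$ such that $\iota_z\gamma(z,z)=0$ for all $z$. For $w\in C$
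we have $\gamma(w,w)=0$, and polarisation gives $\iota_w\gamma(w,z)=0$. So
$\iota_w\gamma$ is a cycle of the same kind for $p-1$ and $V'\cap V_w$. By
induction it vanishes for general $w\in C$. Since $C$ spans, $\gamma=0$.
\end{proof}

\begin{para}[The ring of $Z$]\label{p:ringZ}
Set $\bar P=P/WP$ and $\bar R=R/WR$. By \eqref{e:koszul} we have
$\dim\bar R_2=2r-1$, and by Lemma~\ref{l:cubics} the map $\bar R_2\to\cO_Z$
has rank at least $2r-1$. So the maps $V^j\to\cO_Z$ and $R_j\to\cO_Z$ both
have ranks $1,r,2r-1,2r,2r,\ldots$ By \eqref{e:koszul} these numbers are also
the dimensions of the $\bar R_j$. Hence $\bar R=\bar P/\bar I$ is the
coordinate ring of $Z\subset\PP^{n}$, and $R=P/I$ is that of $C$.

A non-zero linear form on $\cO_Z$ vanishing on $\bar R_2$ defines a
non-degenerate pairing, again by Lemma~\ref{l:cubics}. For this pairing
$\bar R_j^\perp=\bar R_{2-j}$. So the Artinian reduction
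$\bigoplus\bar R_j/\bar R_{j-1}$ is Gorenstein, with Hilbert function
$(1,n,n,1)$. By \eqref{e:koszul} and local duality,
$H\cong\omega_{\bar R}(-k-2)\cong\bar R(-k)$.

Now $H=(I\cap WP)/WI$. Let $F\in I\cap WP$, of degree $k$, represent a
generator. Then $I$ is generated by $F$ and by lifts of generators of
$\bar I$. The freeness of $H$ says that $WR$ is a quasi-complete intersection
ideal. Such ideals need not come from a hypersurface presentation of the ring
\cite{KSV}, so a further argument is needed.
\end{para}

\begin{para}[Koszul homology]\label{p:tor}
Consider the algebras $K=\Tor^P(R,\CC)$ and
$\bar K=\Tor^{\bar P}(\bar R,\CC)$. Write $K_{i,j}$ for the part of $K_i$ of
degree $i+j$. Since $\bar R$ is Gorenstein, the products
$\bar K_{i,j}\times\bar K_{n-i,3-j}\to\bar K_{n,3}\cong\CC$ are perfect
pairings \cite{AG}. The change of rings spectral sequence has two rows,
$\bar K$ and $\bar K\cdot F$, and gives exact sequences
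\begin{equation}\label{e:les}
\bar K_{i-1,j+1-k}\to K_{i,j}\to\bar K_{i,j}
\xrightarrow{\ \partial\ }\bar K_{i-2,j+2-k}.
\end{equation}
The spectral sequence is multiplicative, so $\partial$ is a derivation. If
$\partial\tau=1$ for some $\tau\in\bar K_2$, then
$\partial(\tau^m)=m\tau^{m-1}$ shows that $\tau$ is not nilpotent, which is
absurd. (This argument goes back to Gulliksen \cite{GuL}.) So $\partial$
vanishes on $\bar K_2$. It follows that $F\notin V\cdot I$, and that
$K_{i,1}\cong\bar K_{i,1}$ for all $i$.

If $n\geq3$, Lemma~\ref{l:project} gives $\bar K_{n-1,1}=K_{n-1,1}=0$. By
duality $\bar I$ is then generated by quadrics, so $I=(I_2,F)$.
\end{para}

\begin{lemma}\label{l:key}
Let $k=3$, $n\geq4$, and $w\in Z$. Then
$\bar K_{2,2}=\bar K_{1,1}\cdot\bar K_{1,1}+\iota_w\bar K_{3,2}$.
\end{lemma}

\begin{proof}
Set $p=n-2$, and let $\bar\gamma\in\bar K_{p,1}$ be orthogonal to the
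right-hand side. We must show that $\bar\gamma=0$. Since $\iota_w$ is a
derivation and $\bar K_{n+1}=0$, duality gives $\iota_w\bar\gamma=0$. Let
$\gamma\in K_{p,1}$ be the lift of $\bar\gamma$. Then $\iota_w\gamma=0$, so
$\gamma$ is a cycle in $\wedge^{p-1}V_w\otimes I_2$. By \eqref{e:les} the map
$K_{n,3}\to\bar K_{n,3}$ is injective, so $\gamma qq'=0$ in $K$ for all
$q,q'\in I_2$.

Write $P/V_wP=\CC[t]$, and let $T=\Tor^P(R,\CC[t])$. The cycle $\gamma$ and
the elements of $I$ define classes in the algebra $T$ that lift their classes
in $K$. The minimal resolution of $R$ ends with $P(-r-5)$ in position
$r=p+3$. So $T_r\subset\CC[t](-r-5)$ injects into $K_r$ in degrees
$\leq r+5$. Therefore
\[
\gamma qq'f=0\ \text{ in } T_r\qquad
\text{for all } q,q'\in I_2 \text{ and } f\in I_2\cup\{F\}.
\]
Since $C$ is smooth at $w$, the algebra $T[t^{-1}]$ is the exterior algebra
on the free module $T_1[t^{-1}]$ of rank $r$. This module is generated by
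$I_2$ and $F$, so the products $qq'f$ generate its third exterior power.
Hence $\gamma$ is a torsion element of $T_p=\Tor_{p-1}^P(I,\CC[t])$.

The map $I\to V_wP/(V_wP)^2$ sends $T_p$ to the torsion-free module
$\wedge^{p-1}V_w\otimes V_w\otimes\CC[t]$, so it kills $\gamma$. This means
that $\gamma\in\wedge^{p-1}V_w\otimes(I_2\cap\Sym^2V_w)$. As $\dim V_w=p+4$,
Lemma~\ref{l:project} gives $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:surface} for $k=3,4$]
If $n\leq3$, then by (\ref{p:ringZ}) and (\ref{p:tor}) the scheme $Z$ is a
complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$. Lifts of its
equations to $I$ define $X$.

Let $n\geq4$, and let $(q_i)$ be a basis of $I_2$. It suffices to lift every
syzygy among the $\bar q_i$ to one among the $q_i$. Indeed, $x,y$ is then a
regular sequence on $A=P/(I_2)$, with quotient $\bar R$. So $A$ is Gorenstein
of dimension $3$ with $\omega_A\cong A$, and $R=A/FA$.

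By duality the first syzygies of $\bar I$ are generated in degrees $3,4$, and
its second syzygies in degrees $4,5$. For a syzygy $\sigma=(\bar u_i)$ define
$o(\sigma)\in\bar R$ by
\[
\textstyle\sum u_iq_i\equiv o(\sigma)F\pmod{WI}.
\]
The map $o$ is $\bar P$-linear of degree $-k$ and vanishes on Koszul
syzygies. It takes no non-zero constant value, because $F\notin V\cdot I$. So
a syzygy of degree $\leq k$ has $\sum u_iq_i\in WI_{\leq k-1}\subset W(I_2)$,
and it lifts. This settles $k=4$. For $k=3$ it remains to lift the minimal
syzygies $\sigma_j$ of degree $4$.

Suppose that $o:\bar K_{2,2}\to\bar R_1\subset\cO_Z$ is non-zero at a point
$w\in Z$. Its first non-zero coefficient, with respect to a local parameter
of $C$ at $w$, is a non-zero linear form on $\bar K_{2,2}$. This form kills
$\bar K_{1,1}\cdot\bar K_{1,1}$. Applying $o$ to the second syzygies of
degree $5$ shows that it also kills $\iota_w\bar K_{3,2}$. This contradicts
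Lemma~\ref{l:key}, so $o=0$. In particular,
\begin{equation}\label{e:colon}
m\in V\ \text{ and }\ mF\in(I_2)\quad\Longrightarrow\quad m\in W,
\end{equation}
since such a relation reduces modulo $W$ to a syzygy $\sigma$ with
$o(\sigma)=\bar m$.

As $o=0$ and $I_3=V\cdot I_2\oplus\CC F$, we can lift $\sigma_j$ to a
relation $\sum_iu_{ij}q_i=(\beta_jx+\beta'_jy)F$ with
$\beta_j,\beta'_j\in\CC$. Take a second syzygy of degree $5$, and let
$\ell_j\in V$ lift its coefficient at $\sigma_j$. Set $m=\sum\beta_j\ell_j$
and $m'=\sum\beta_j'\ell_j$. Lifting the second syzygy gives
$(xm+ym')F=xG+yG'$ with $G,G'\in(I_2)$. Since $I$ is prime, $mF-G\in yI_3$.
So $(m-by)F\in(I_2)$ for some $b\in\CC$, and $m\in W$ by \eqref{e:colon}.

Thus sending $\sigma_j$ to $\beta_j$ and the linear syzygies to $0$ defines a
homomorphism from the syzygy module of $\bar I$ to $\bar P(-4)$. Since
$\Ext^2_{\bar P}(\bar R,\bar P)=0$, it extends to $I_2\otimes\bar P(-2)$, so
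it vanishes for degree reasons. Hence all $\beta_j$ are zero, and so are the
$\beta_j'$ by symmetry.
\end{proof}

\subsection{Smoothing the surface}

Let $X$ be as in Proposition~\ref{p:surface}. It is smooth along the smooth
ample Cartier divisor $C$. So it has isolated singularities, and is normal.

\begin{lemma}
The singular points of $X$ are hypersurface singularities.
\end{lemma}

\begin{proof}
Let $w\in X$. The surjection $R_2=H^0(\cO_X(2))\to\cO_{X,w}/\fm_w^2$ kills
$V_w\cdot V_w$. By Lemmas~\ref{l:rank} and~\ref{l:hilbert} this subspace has
codimension at most $(4r+2)-(4r-2)=4$.
\end{proof}

Smoothings of surfaces with canonical hyperplane sections are studied in
\cite[\S10]{ABS}. For hypersurface singularities there is a direct argument.

\begin{lemma}\label{l:smooth}
The surface $X$ is a flat limit of smooth $K3$ surfaces in $\PP^{r+1}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is singular. Let $\pi:Y\to X$ be the minimal
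resolution. Let $\cP=\coker(N_X^\vee\to V\otimes\cO_X(-1))$, the Atiyah
extension of $\cO_X$ by $\Omega^1_X$. Since $\cO_X(1)$ has no higher
cohomology, $H^0(N_X)\to\Ext^1(\cP,\cO_X)$ is surjective, and
$H^1(N_X)\cong\Ext^2(\cP,\cO_X)\cong H^0(\cP)^\vee$.

Fix a singular point $w$, with local ring $(\cO,\fm)$ and equation
$f(z_1,z_2,z_3)$ in general coordinates. The module
$\Omega^1_{X,w}=\cO^3/\cO\,df$ has depth $1$. So there is a form
$\alpha\notin\Omega^1_{X,w}$ on the punctured neighbourhood with
$\fm\alpha\subset\Omega^1_{X,w}$. Represent $z_1\alpha$ and $z_2\alpha$ by
$\beta_1,\beta_2\in\cO^3$, so that $z_2\beta_1-z_1\beta_2=s\,df$. Since
$\partial f/\partial z_3\notin(z_1,z_2,f)$, we have $s\in\fm$. Reducing
modulo $\fm^2$ gives $\beta_1\in\fm\cO^3$. Now $z_1$ generates $\fm\cO_Y$ at
the generic point of each exceptional curve over $w$. So there $\pi^*\alpha$
is an $\cO_Y$-linear combination of the $dz_i$. It is therefore regular, and
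restricts to zero on these curves.

Let $\cP'=\cP+\CC\alpha$. We claim that $H^0(\cP')=0$. A section of $\cP'$
pulls back to a section of the Atiyah extension of $\pi^*\cO_X(1)$, which
does not split. So it is a holomorphic $1$-form $\eta$ on $Y$, restricting to
zero on all exceptional curves. Write $K_Y=-\Delta$, with $\Delta$ effective
and exceptional. If $\Delta=0$, the singularities are rational and
$h^1(\cO_Y)=0$, so $\eta=0$. If $\Delta\neq0$ and $h^1(\cO_Y)>0$, then $Y$ is
ruled and $\eta$ comes from the base curve. A component of $\Delta$ dominates
that curve, so again $\eta=0$. This proves the claim.

It follows that $H^1(N_X)=0$, so the Hilbert scheme is smooth at the local
complete intersection $X$. It also follows that $\Ext^2(\cP',\cO_X)=0$, so
$\Ext^1(\cP,\cO_X)\to\Ext^2(\CC_w,\cO_X)\cong\CC$ is surjective. This map
factors through an $\cO$-linear map defined on $T^1_{X,w}=\cO/(\partial f)$.
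Hence a general section of $N_X$ generates $T^1_{X,w}$ at every singular
point. A one-parameter deformation in this direction has smooth total space
near $X$, hence smooth general fibre. That fibre is a $K3$ surface, because
$\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Let $X_t$ be a smoothing as in Lemma~\ref{l:smooth}. If $\cO_{X_t}(1)$ were
divisible, $X_t$ would lie on a quadric of rank $\leq4$. So would $X$,
contradicting Lemma~\ref{l:rank}. Since $H^1(\cO_X(k))=0$, the curve $C$ is a
limit of smooth curves $C_t\in|\cO_{X_t}(k)|$. Thus $(C,\theta)$ is a limit
of the points $s_g^k(X_t,C_t)$.
\end{proof}

\begin{para}[Remark]
The hypothesis on the Clifford index cannot be dropped, whatever $k$ is. For
$g_1=2k^2+4$, a smooth plane curve of degree $2k^2+3$ with $\theta=\cO_C(2k)$
is a point of $\Sg$, and $\theta$ is very ample. These curves have $g+6k^2$
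moduli, whereas $\dim\KC=g+19$.
\end{para}

\end{document}
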